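\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{times}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{Anisotropic sessile drops under gravity:\\ a short proof via calibration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Baer's theorem that, for axially symmetric anisotropic surface tensions, sessile drops of least energy exist and are convex and symmetric. We label each horizontal slice by the volume above it, solve a one-dimensional problem in this variable, and compare the solution with an arbitrary set by the arithmetic--geometric mean inequality. The proof needs neither smoothness nor strict convexity. It also gives uniqueness up to horizontal translation, including for crystalline tensions.
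\end{abstract}

\section{Introduction}

Let $N\geq2$ and $H=\{x\in\mathbb{R}^N:x_N>0\}$. A drop or crystal which occupies $E\subset H$ and rests on the plane $\partial H$ has energy
\begin{align*}
\mathscr{F}(E):=\int_{\partial^*E\cap H}f(\nu_E)\,d\mathcal{H}^{N-1}+\omega\,\mathcal{H}^{N-1}(\partial^*E\cap\partial H)+\int_E x_N\,dx.
\end{align*}
The three terms account for surface tension, contact with the plane, and gravity. The tension $f$ is convex, positively $1$-homogeneous and positive away from the origin, and $-f(e_N)<\omega<f(-e_N)$. The \emph{sessile drop problem} is to minimize $\mathscr{F}$ over the class $\mathcal{F}_m$ of sets of finite perimeter $E\subset H$ with $|E|=m>0$.

For $f(\nu)=|\nu|$, existence and symmetry are due to Gonzalez \cite{G}, convexity to Gonzalez and Tamanini \cite{GT}, and uniqueness to Finn \cite{Finn}. Wente \cite{Wente} proved the symmetry of equilibria.

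For anisotropic $f$ and no gravity, the minimizer is a truncated Wulff shape \cite{Win}. Avron, Taylor and Zia \cite{AZT} solved the planar problem with gravity. More general potentials are treated in \cite{McCann} for $N=2$ and in \cite{FM} for small mass. The recent large mass theorem of \cite{BDG} requires a strictly convex coercive potential, and so does not apply to $\mathscr{F}$.

Baer \cite{Baer} treated every dimension and every mass for tensions of the form $f(\nu)=\phi(h(\nu'),\nu_N)$. Under convexity and regularity conditions on $\phi$, he proved that minimizers exist and are symmetric and convex. For smooth $\phi$ and $h$ he also proved uniqueness. His argument combines anisotropic symmetrization \cite{JS}, compactness for sets of finite perimeter, surgery with pieces of the Wulff shape, density estimates, and an adaptation of Finn's shooting analysis. We know of no later proof.

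Our proof uses none of these tools. Its independent variable is the volume $s$ lying above a slice, which removes the volume constraint. There are three steps:
\begin{itemize}
\item Minimize a one-dimensional energy in the variable $s$. Passing to the concave envelope does not increase this energy, which gives existence and convexity together.
\item Use the first variation of this problem to calibrate the resulting convex body against every set in $\mathcal{F}_m$.
\item Read off symmetry and uniqueness from the case of equality.
\end{itemize}

Several ideas are borrowed. Matching slices by volume and then applying the arithmetic--geometric mean inequality is the method of Knothe \cite{Knothe} and of Gromov's proof of the isoperimetric inequality \cite{MS}. Bobkov \cite{Bob} describes concavity properties of a density by parametrizing it with its distribution function. Absorbing $\omega$ into $f$ goes back to \cite{Win}. The Wulff inequality is applied slice by slice in \cite{Baer}. Our equation \eqref{eq:z} is a form of the once-integrated Young--Laplace equation; compare \cite{Finn,HMF}. Finally, the slices are centered by differentiating an integral over them, as in \cite{BCF,Baer}. We differentiate the Fourier transform in place of the barycenter, so that no a priori bound on the minimizer is needed.

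\subsection*{Outline of the paper}
Section 2 lists the standard results that we quote, and Section 3 states the theorems. The three steps above occupy Sections 4, 5 and 6. Section 6 also derives the Euler--Lagrange equation and Young's law.

\section{Preliminaries and Notation}

Put $n=N-1$ and write $x=(x',x_N)$, $\nu_E=(\nu',\nu_N)$ and $E_t=\{x':(x',t)\in E\}$. Sets are identified when they differ by a Lebesgue null set. Let $h:\mathbb{R}^n\to[0,\infty)$ be convex, positively $1$-homogeneous and positive away from the origin. Its Wulff shape and perimeter are
\begin{align*}
K_h=\{x':x'\cdot\xi<h(\xi)\ \text{for all }\xi\neq0\},\qquad P_h(A)=\int_{\partial^*A}h(\nu_A)\,d\mathcal{H}^{n-1}.
\end{align*}
The support function of $K_h$ is $h$. We quote three classical results.

\medskip
\noindent\emph{The Wulff inequality} \cite{Taylor,FoM}. If $A\subset\mathbb{R}^n$ has finite perimeter and $0<|A|<\infty$, then
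\begin{align}
P_h(A)\geq n|K_h|^{1/n}|A|^{(n-1)/n}.\label{eq:wulff}
\end{align}
Equality holds exactly when $A$ is a translate of a dilate of $K_h$.

\medskip
\noindent\emph{Slicing} \cite[Chapter 18]{Maggi}. If $E\in\mathcal{F}_m$, then almost every $E_t$ has finite perimeter, and for Borel functions $u\geq0$,
\begin{align}
\int_{\partial^*E\cap H}u\,h(\nu')\,d\mathcal{H}^{n}=\int_0^\infty\int_{\partial^*E_t}u(x',t)\,h(\nu_{E_t})\,d\mathcal{H}^{n-1}\,dt.\label{eq:slice}
\end{align}
In particular, the part of $\partial^*E\cap H$ where $\nu'\neq0$ and $x_N$ lies in a given null set is $\mathcal{H}^n$-negligible.

\medskip
\noindent\emph{The Gauss--Green formula} \cite[Chapters 15, 16]{Maggi}. If $E\in\mathcal{F}_m$, then $\nu_E=-e_N$ almost everywhere on $\partial^*E\cap\partial H$, and
\begin{align}
\int_E\partial_N\varphi\,dx=\int_{\partial^*E}\varphi\,\nu_N\,d\mathcal{H}^n\label{eq:gg}
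\end{align}
for every bounded $C^1$ function $\varphi$ with bounded gradient. (The usual assumption of compact support is removed by a cutoff, since $E$ has finite volume and perimeter.)

\medskip
Taking $\varphi=\eta(x_N)$ with $\eta(0)=0$ and $\eta'\in C_c(0,\infty)$ gives
\begin{align}
\int_{\partial^*E\cap H}\eta(x_N)\,\nu_N\,d\mathcal{H}^n=\int_0^\infty\eta'(t)\,|E_t|\,dt.\label{eq:gg1}
\end{align}
The left side is at most $\mathcal{H}^n(\partial^*E)\|\eta'\|_{L^1}$, so $t\mapsto|E_t|$ is essentially bounded. By density, \eqref{eq:gg1} holds for all absolutely continuous $\eta$ with $\eta(0)=0$ and $\eta'\in L^1(0,\infty)$.

\section{Statement of main results}

\begin{defin}[Symmetrizability, \cite{Baer}]
The tension $f$ is \emph{symmetrizable} if $f(x)=\phi(h(x'),x_N)$ for some $h$ as in Section 2 and some convex $\phi:[0,\infty)\times\mathbb{R}\to[0,\infty)$.
\end{defin}

\begin{thm}[Existence, symmetry, convexity and uniqueness]\label{thm:main}
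Let $f$ be symmetrizable, $m>0$ and $\omega\in(-f(e_N),f(-e_N))$. There are $T\in(0,\infty)$ and a continuous concave function $R:[0,T]\to[0,\infty)$, positive on $[0,T)$, such that the minimizers of $\mathscr{F}$ in $\mathcal{F}_m$ are exactly the horizontal translates of the convex set
\begin{align}
E_0=\{(x',t):0<t<T,\ x'\in R(t)K_h\}.\label{eq:E0}
\end{align}
\end{thm}

This contains Theorems 3.8, 3.9, 3.10 and 3.12 of \cite{Baer}. There $\phi$ is also assumed strictly convex and $C^1$ near $(0,\pm1)$, with $\partial_1\phi(0,\pm1)=0$, and uniqueness requires $\phi$ and $h$ to be smooth. Theorem \ref{thm:main} covers, for example, the $\ell^1$ and $\ell^\infty$ norms, whose Wulff shapes are the cube and the cross-polytope.

\begin{thm}[Euler--Lagrange equation and Young's law]\label{thm:ode}
In the setting of Theorem \ref{thm:main}, there are $\lambda\in\mathbb{R}$ and $Y\in C^1([0,T))$ such that
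\begin{align}
-\big(R^{N-2}Y\big)'=(N-2)R^{N-3}\phi(1,-R')+(t+\lambda)R^{N-2}\label{eq:ode}
\end{align}
almost everywhere in $(0,T)$, and $-Y(0)=\omega$. For almost every $t$, and for $t=0$, the number $Y(t)$ is a subgradient of $\phi(1,\cdot)$ at $-R'(t)$.
\end{thm}

When $\phi$ is differentiable, $Y=\partial_2\phi(1,-R')$. Multiplying \eqref{eq:ode} by $N-1$ then gives Theorem 3.11 of \cite{Baer}, where the constant $\Lambda=P_h(K_h)/|K_h|$ equals $N-1$.

Both theorems are unaffected if $h$ and $\phi(a,b)$ are replaced by $ch$ and $\phi(a/c,b)$ with $c>0$. We therefore assume from now on that $|K_h|=1$.

\section{Existence of a concave profile.}

\subsection{The reduced surface tension}

Set
\begin{align*}
g(\nu)=f(\nu)+\omega\nu_N,\qquad \psi(p)=\phi(1,p)+\omega p,\qquad\gamma=g(e_N).
\end{align*}
By \eqref{eq:gg} with $\varphi=1$,
\begin{align}
\mathscr{F}(E)=\int_{\partial^*E\cap H}g(\nu_E)\,d\mathcal{H}^n+\int_Ex_N\,dx.\label{eq:F}
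\end{align}
The assumption on $\omega$ says that $0$ is interior to $Z:=[-g(-e_N),\gamma]$. For $z\in Z$ define
\begin{align*}
\alpha(z)=\inf_{p\in\mathbb{R}}\big(\psi(p)-zp\big).
\end{align*}
Thus $\psi(p)\geq\alpha(z)+zp$, with equality exactly when $z$ lies in the subdifferential $\partial\psi(p)$. Geometrically, $\alpha$ is the profile of the Wulff shape of $g$.

\begin{lem}\label{lem:psi}
The function $\psi$ is convex, its subgradients lie in $Z$, and $\psi(p)\geq c(1+|p|)$ for some $c>0$. The function $\alpha$ is concave, continuous and nonnegative on $Z$, and positive in the interior of $Z$. For $z\in Z$ and $\nu\neq0$,
\begin{align}
g(\nu)\geq\alpha(z)h(\nu')+z\nu_N.\label{eq:support}
\end{align}
If $z$ is interior to $Z$, equality holds exactly when $\nu'\neq0$ and $z\in\partial\psi(\nu_N/h(\nu'))$.
\end{lem}

\begin{proof}
Given $\xi\neq0$, choose $k>0$ with $h(-k\xi)=h(\xi)$. Then $g(-k\xi,p)=g(\xi,p)$, so convexity gives $g(0,p)\leq g(\xi,p)$. Since $g(\pm e_N)>0$ and $g(\xi,0)>0$, it follows that $g$ is positive away from the origin.

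If $h(\xi)=1$, then $\psi=g(\xi,\cdot)$. Hence $\psi$ is convex and has the stated lower bound. Subadditivity gives $\psi(p+q)-\psi(p)\leq g(0,q)$, so the subgradients lie in $Z$.

For $z\in Z$ we have $zp\leq g(0,p)\leq\psi(p)$, so $\alpha\geq0$. As an infimum of affine functions, $\alpha$ is concave and upper semicontinuous, hence continuous on $Z$. It is positive in the interior because $\alpha(0)=\min\psi>0$.

The claims about \eqref{eq:support} follow from $g(\nu)=h(\nu')\psi(\nu_N/h(\nu'))$ if $\nu'\neq0$, and from the definition of $Z$ if $\nu'=0$.
\end{proof}

\subsection{The one-dimensional problem}

Let $\mathcal{W}$ be the class of continuous functions $w:[0,m]\to[0,\infty)$ which are positive and locally Lipschitz on $(0,m)$. For $w\in\mathcal{W}$ we always write $r=(Nw)^{1/N}$, so that
\begin{align*}
r'=\frac{w'}{r^n},\qquad (r^n)'=\frac{nw'}{r}.
\end{align*}
Define
\begin{align*}
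J(w)=\gamma\,r(0)^n+\int_0^m\Big(\frac{n\psi(w')}{r}+\frac{s}{r^n}\Big)\,ds.
\end{align*}
This is the energy of the body whose slice is $r(s)K_h$ at the level having volume $s$ above it. The three terms come from the top face, the lateral boundary and gravity. This interpretation is only motivation and is not used below.

\begin{lem}\label{lem:exist}
The functional $J$ has a concave minimizer in $\mathcal{W}$.
\end{lem}

\begin{proof}
Constant functions have finite energy. If $J(w)<\infty$, the lower bound on $\psi$ gives $r^n\in W^{1,1}(0,m)$ and
\begin{align}
\max r^n\leq r(0)^n+\int_0^m|(r^n)'|\,ds\leq CJ(w).\label{eq:bound}
\end{align}

\underline{Step 1}: (concave envelope). Let $J(w)<\infty$, and let $\bar w\in\mathcal{W}$ be the least concave majorant of $w$. It agrees with $w$ at $0$ and $m$, and $\bar w'=w'$ almost everywhere on $\{\bar w=w\}$. On each component $I$ of $\{\bar w>w\}$ it is affine, with some slope $p$. Choose $z\in\partial\psi(p)$. Since $\alpha(z)\geq0$, and $\bar r\geq r$ with equality at the ends of $I$,
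\begin{align*}
\int_I\frac{n\psi(w')}{r}\geq\int_I\Big(\frac{n\alpha(z)}{r}+z(r^n)'\Big)\geq\int_I\Big(\frac{n\alpha(z)}{\bar r}+z(\bar r^n)'\Big)=\int_I\frac{n\psi(\bar w')}{\bar r}.
\end{align*}
Also $s/\bar r^n\leq s/r^n$. Hence $J(\bar w)\leq J(w)$.

\medskip
\underline{Step 2}: (compactness). By Step 1 there is a minimizing sequence of concave functions $w_k$, and it is uniformly bounded by \eqref{eq:bound}. A subsequence converges locally uniformly on $(0,m)$ to a concave function $w\geq0$, with $w_k'\to w'$ almost everywhere. Extend $w$ continuously to $[0,m]$. Fatou's lemma gives $\int_0^m s/r^n\,ds<\infty$, so by concavity $w>0$ on $(0,m)$. Thus $w\in\mathcal{W}$.

Since $\psi(p)\geq\gamma p$, for $0<\delta<m$ we have
\begin{align*}
J(w_k)\geq\gamma\,r_k(\delta)^n+\int_\delta^m\Big(\frac{n\psi(w_k')}{r_k}+\frac{s}{r_k^n}\Big)\,ds.
\end{align*}
Let $k\to\infty$, using Fatou's lemma, and then let $\delta\to0$. This gives $J(w)\leq\inf J$.
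\end{proof}

We fix such a minimizer $w$ for the rest of the paper.

\begin{lem}\label{lem:z}
We have $r(m)>0$. There is a continuous, strictly decreasing function $z:[0,m]\to[0,\gamma]$, of class $C^1$ on $(0,m]$, such that $z\in\partial\psi(w')$ almost everywhere and
\begin{align}
-z'=\frac{\alpha(z)}{r^N}+\frac{s}{r^{2n}}.\label{eq:z}
\end{align}
Moreover $z(m)=0$, and $z(0)=\gamma$ if $r(0)>0$.
\end{lem}

\begin{proof}
The integrand of $J$ is smooth and decreasing in $w$ when $w'$ is held fixed. Its derivative in $w$ is $-n\rho$, where
\begin{align*}
\rho=\frac{\psi(w')}{r^{N+1}}+\frac{s}{r^{N+n}}.
\end{align*}
For $0<a<b<m$, let $\eta$ be the continuous function which is $0$ on $[0,a]$, affine on $[a,b]$ and $1$ on $[b,m]$. Divide $J(w+\epsilon\eta)-J(w)\geq0$ by $n\epsilon$ and let $\epsilon\downarrow0$. Apply dominated convergence to the change in $w'$, which occurs only on $[a,b]$, and Fatou's lemma to the change in $w$. Writing $\psi'_\pm$ for the one-sided derivatives of $\psi$, we obtain
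\begin{align*}
\int_0^m\rho\eta\,ds\leq\frac1{b-a}\int_a^b\frac{\psi'_+(w')}{r}\,ds.
\end{align*}
So $\rho$ is integrable near $m$. Since $\rho\geq c|w'|/r^{N+1}=c|(1/r)'|$, the function $1/r$ is bounded near $m$. That is, $r(m)>0$.

Consequently $w-\epsilon\eta\in\mathcal{W}$ for small $\epsilon>0$. Dominated convergence now gives the reverse inequality, with $\psi'_-$ in place of $\psi'_+$. Letting $b\downarrow a$ at Lebesgue points, we find that
\begin{align*}
z(s):=r(s)\int_s^m\rho\ \in\ \partial\psi(w'(s))\qquad\text{for almost every }s.
\end{align*}
Hence $z(m)=0$, $0\leq z\leq\gamma$, and $\psi(w')=\alpha(z)+zw'$ almost everywhere. Differentiating the definition of $z$ gives
\begin{align*}
-z'=r\rho-\frac{zw'}{r^N}=\frac{\alpha(z)}{r^N}+\frac{s}{r^{2n}}.
\end{align*}
The right side is continuous and positive on $(0,m]$. Thus $z$ is $C^1$ and strictly decreasing there, and it extends continuously to $s=0$.

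Finally, if $r(0)>0$, the variations $w\pm\epsilon$ give $\int_0^m\rho=\gamma/r(0)$, which says that $z(0)=\gamma$.
\end{proof}

\section{The calibration inequality.}

We now return from volume to height. Set
\begin{align*}
\tau(s)=\int_s^m r^{-n},\qquad T=\tau(0).
\end{align*}
Concavity gives $w(s)\geq s\,w(m)/m$, so $T<\infty$ because $n<N$. Let $\sigma_0:[0,T]\to[0,m]$ be the inverse of $\tau$, and put $R=r\circ\sigma_0$ and $\zeta_0=z\circ\sigma_0$. The chain rule gives $\sigma_0'=-R^n$ and, almost everywhere,
\begin{align}
R'=-w'\circ\sigma_0,\qquad \zeta_0\in\partial\psi(-R').\label{eq:R}
\end{align}
Since $w'$ and $\sigma_0$ are nonincreasing, $R$ is concave. The set $E_0$ defined by \eqref{eq:E0} is therefore bounded and convex. Its volume above height $t$ is $\sigma_0(t)$, so $E_0\in\mathcal{F}_m$. Note also that $\zeta_0$ is strictly increasing, with $0<\zeta_0<\gamma$ on $(0,T)$.

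\begin{proposition}\label{prop:cal}
The set $E_0$ minimizes $\mathscr{F}$ in $\mathcal{F}_m$. If $E$ is any minimizer, then
\begin{enumerate}[(i)]
\item for almost every $t\in(0,T)$ there is $\beta(t)\in\mathbb{R}^n$ with $E_t=\beta(t)+R(t)K_h$;
\item $\nu_N=-R'(x_N)h(\nu')$ at $\mathcal{H}^n$-almost every point of $\partial^*E\cap\{0<x_N<T\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{Step 1}: (lower bound). Given $E\in\mathcal{F}_m$, set
\begin{align*}
v(t)=|E_t|,\qquad\sigma(t)=\int_t^\infty v,\qquad\zeta=z\circ\sigma.
\end{align*}
The function $\zeta$ is continuous, bounded and nondecreasing, with $\zeta(0)=0$. It is locally Lipschitz where $\sigma>0$ and constant where $\sigma=0$. It is therefore admissible in \eqref{eq:gg1}.

Insert \eqref{eq:support}, with $\zeta(x_N)$ in place of $z$, into \eqref{eq:F}. By \eqref{eq:slice}, \eqref{eq:gg1} and the identity $\int_Ex_N\,dx=\int_0^\infty\sigma\,dt$,
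\begin{align}
\mathscr{F}(E)\geq\int_0^\infty\big(\alpha(\zeta)P_h(E_t)+\zeta'v+\sigma\big)\,dt.\label{eq:c1}
\end{align}
Let $D=\{t>0:v(t)>0,\ \sigma(t)>0\}$. Almost everywhere outside $D$ we have $v=0$, and the integrand reduces to $\sigma\geq0$. On $D$, let $\theta=v^{1/n}/r(\sigma)$. By \eqref{eq:wulff} and \eqref{eq:z},
\begin{align*}
P_h(E_t)\geq\frac{nv}{\theta\,r(\sigma)},\qquad
\zeta'=\theta^n\Big(\frac{\alpha(\zeta)}{r(\sigma)}+\frac{\sigma}{r(\sigma)^n}\Big),\qquad
\sigma=\frac{\sigma v}{\theta^nr(\sigma)^n}.
\end{align*}
The arithmetic--geometric mean inequality gives $n\theta^{-1}+\theta^n\geq N$ and $\theta^n+\theta^{-n}\geq2$. Therefore
\begin{align}
\mathscr{F}(E)&\geq\int_D\Big[\frac{\alpha(\zeta)}{r(\sigma)}\big(n\theta^{-1}+\theta^n\big)+\frac{\sigma}{r(\sigma)^n}\big(\theta^n+\theta^{-n}\big)\Big]v\,dt\label{eq:c2}\\
&\geq\int_D\Big[\frac{N\alpha(\zeta)}{r(\sigma)}+\frac{2\sigma}{r(\sigma)^n}\Big]v\,dt
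=\int_0^m\Big[\frac{N\alpha(z)}{r}+\frac{2s}{r^n}\Big]ds=:\mathscr{E}.\label{eq:c3}
\end{align}
The last equality is the substitution $s=\sigma(t)$. The constant $\mathscr{E}$ does not depend on $E$.

\medskip
\underline{Step 2}: (equality for $E_0$). For $E=E_0$ we have $D=(0,T)$, $\sigma=\sigma_0$ on $D$ and $\theta=1$, and the slices are Wulff shapes. It remains to check equality in \eqref{eq:support} almost everywhere on $\partial^*E_0\cap H$.

Let $\nu$ be an outer normal to the convex set $E_0$ at height $t_0\in(0,T)$. The supremum of $x\cdot\nu$ over the part of $E_0$ at height $t$ is $R(t)h(\nu')+t\nu_N$, so this function of $t$ is maximal at $t_0$. Hence $\nu'\neq0$, and $\nu_N=-R'(t_0)h(\nu')$ whenever $R'(t_0)$ exists. By \eqref{eq:R} and Lemma \ref{lem:psi}, equality holds in \eqref{eq:support} at almost every height. The exceptional heights carry no area, by \eqref{eq:slice}.

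The top face has positive area only if $r(0)>0$. In that case $\zeta(T)=\gamma=g(e_N)$, and equality holds there as well. Thus $\mathscr{F}(E_0)=\mathscr{E}<\infty$, and $E_0$ is a minimizer.

\medskip
\underline{Step 3}: (equality for a minimizer). Let $\mathscr{F}(E)=\mathscr{E}$. Equality in \eqref{eq:c2} forces $\sigma=0$ almost everywhere outside $D$, and equality in \eqref{eq:c3} forces $\theta=1$ almost everywhere on $D$. So $(\tau\circ\sigma)'=1$ almost everywhere on the interval $\{\sigma>0\}$. Since $\tau(\sigma(0))=0$, we get $\sigma=\sigma_0$ on $[0,T]$. It follows that $\zeta=\zeta_0$ and $v=R^n$ there. As $\alpha(\zeta_0)>0$ on $(0,T)$, almost every slice gives equality in \eqref{eq:wulff}. This proves (i).

By equality in \eqref{eq:c1} and Lemma \ref{lem:psi}, almost everywhere on $\partial^*E\cap\{0<x_N<T\}$ we have
\begin{align*}
\nu'\neq0\qquad\text{and}\qquad\zeta_0(x_N)\in\partial\psi\big(\nu_N/h(\nu')\big).
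\end{align*}
A number which is a subgradient of $\psi$ at two different points is the slope of a segment in the graph of $\psi$. There are only countably many such slopes, and $\zeta_0$ is injective. Comparison with \eqref{eq:R} therefore gives $\nu_N/h(\nu')=-R'(x_N)$ outside a null set of heights. By \eqref{eq:slice} these heights carry no area, which proves (ii).
\end{proof}

\section{General minimizers: centering and characterization.}

\subsection{Centering of the slices}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Horizontal translations preserve $\mathscr{F}$. By Proposition \ref{prop:cal} and the volume constraint, it remains only to show that $\beta$ is almost everywhere constant for any minimizer $E$.

Fix $\xi\in\mathbb{R}^n$ so small that $|\xi\cdot x'|\leq1$ for all $x\in E_0$. For $0<t<T$ set
\begin{align*}
y(t)=\int_{E_t}e^{i\xi\cdot x'}\,dx',\qquad q(t)=\int_{\partial^*E_t}e^{i\xi\cdot x'}h(\nu_{E_t})\,d\mathcal{H}^{n-1},
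\end{align*}
and define $y_0$ and $q_0$ in the same way from $E_0$. Apply \eqref{eq:gg} to $\eta(x_N)e^{i\xi\cdot x'}$ with $\eta\in C_c^\infty(0,T)$. Proposition \ref{prop:cal}(ii) and \eqref{eq:slice} give $\int\eta'y\,dt=-\int\eta R'q\,dt$. Thus $y\in W^{1,1}_{\mathrm{loc}}(0,T)$ and $y'=R'q$. Likewise $y_0'=R'q_0$.

By Proposition \ref{prop:cal}(i), $y=e^{i\xi\cdot\beta}y_0$ and $q=e^{i\xi\cdot\beta}q_0$ almost everywhere. Hence $y'y_0=yy_0'$. The choice of $\xi$ gives $\operatorname{Re}y_0\geq R^n\cos1>0$, so $(y/y_0)'=0$. That is, $e^{i\xi\cdot\beta(t)}$ is almost everywhere constant.

Let $\xi$ range over a countable dense subset of a small ball about the origin. For all $t_1,t_2$ in a single set of full measure we obtain $e^{i\xi\cdot(\beta(t_1)-\beta(t_2))}=1$ on that subset, and by continuity on the whole ball. Therefore $\beta(t_1)=\beta(t_2)$.
\end{proof}

\subsection{The Euler--Lagrange equation}

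\begin{proof}[Proof of Theorem \ref{thm:ode}]
Let $A=\alpha(\zeta_0)$, which is locally Lipschitz on $(0,T)$, and let $Y=\zeta_0-\omega\in C^1([0,T))$. Then $Y(0)=-\omega$. By \eqref{eq:R}, for almost every $t$ the number $Y$ is a subgradient of $\phi(1,\cdot)$ at $-R'$, and
\begin{align*}
\psi(-R')=A-\zeta_0R',\qquad\phi(1,-R')=A-YR'.
\end{align*}
As $t\to0$ we have $\zeta_0\to0$ and $A\leq\psi(0)$, so the lower bound on $\psi$ keeps $R'$ bounded. The subgradient relation therefore passes to the limit $t=0$.

For almost every $t$, the function $A(\cdot)-R'(t)\zeta_0(\cdot)$ attains its maximum $\psi(-R'(t))$ at $t$. Hence $A'=R'\zeta_0'$ almost everywhere. Equation \eqref{eq:z} reads $\zeta_0'=A/R+\sigma_0/R^n$, and so
\begin{align*}
\Big(\frac{nA}{R}+\frac{\sigma_0}{R^n}\Big)'=\frac{nR'}{R}\Big(\zeta_0'-\frac AR-\frac{\sigma_0}{R^n}\Big)-1=-1.
\end{align*}
Thus, for some constant $\lambda$,
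\begin{align*}
Y'+\frac{(n-1)A}{R}=\frac{nA}{R}+\frac{\sigma_0}{R^n}=-(t+\lambda).
\end{align*}
Multiplying by $R^{n-1}$ and substituting $A=\phi(1,-R')+YR'$ gives \eqref{eq:ode}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AZT} J. E. Avron, J. E. Taylor and R. K. P. Zia, Equilibrium shapes of crystals in a gravitational field: crystals on a table, \emph{J. Stat. Phys.} 33 (1983), 493--522.

\bibitem{Baer} E. Baer, Minimizers of anisotropic surface tensions under gravity: higher dimensions via symmetrization, \emph{Arch. Ration. Mech. Anal.} 215 (2015), 531--578. Theorem numbers refer to arXiv:1411.2579.

\bibitem{BDG} I. Bagagiolo, G. De Philippis and M. Goldman, Uniqueness and convexity of liquid drops in the large mass regime, arXiv:2612.16779.

\bibitem{BCF} M. Barchiesi, F. Cagnetti and N. Fusco, Stability of the Steiner symmetrization of convex sets, \emph{J. Eur. Math. Soc.} 15 (2013), 1245--1278.

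\bibitem{Bob} S. Bobkov, Extremal properties of half-spaces for log-concave distributions, \emph{Ann. Probab.} 24 (1996), 35--48.

\bibitem{FM} A. Figalli and F. Maggi, On the shape of liquid drops and crystals in the small mass regime, \emph{Arch. Ration. Mech. Anal.} 201 (2011), 143--207.

\bibitem{Finn} R. Finn, The sessile liquid drop. I. Symmetric case, \emph{Pacific J. Math.} 88 (1980), 541--587.

\bibitem{FoM} I. Fonseca and S. M\"uller, A uniqueness proof for the Wulff theorem, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 119 (1991), 125--136.

\bibitem{G} E. H. A. Gonzalez, Sul problema della goccia appoggiata, \emph{Rend. Sem. Mat. Univ. Padova} 55 (1976), 289--302.

\bibitem{GT} E. Gonzalez and I. Tamanini, Convessit\`a della goccia appoggiata, \emph{Rend. Sem. Mat. Univ. Padova} 58 (1977), 35--43.

\bibitem{HMF} M. Hajirahimi, F. Mokhtari and A. H. Fatollahi, New identities for sessile drops, arXiv:1401.7614.

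\bibitem{Knothe} H. Knothe, Contributions to the theory of convex bodies, \emph{Michigan Math. J.} 4 (1957), 39--52.

\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge University Press, 2012.

\bibitem{McCann} R. J. McCann, Equilibrium shapes for planar crystals in an external field, \emph{Comm. Math. Phys.} 195 (1998), 699--723.

\bibitem{MS} V. D. Milman and G. Schechtman, \emph{Asymptotic Theory of Finite Dimensional Normed Spaces}, with an appendix by M. Gromov, Lecture Notes in Math. 1200, Springer, 1986.

\bibitem{Taylor} J. E. Taylor, Crystalline variational problems, \emph{Bull. Amer. Math. Soc.} 84 (1978), 568--588.

\bibitem{JS} J. Van Schaftingen, Anisotropic symmetrization, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 23 (2006), 539--565.

\bibitem{Wente} H. C. Wente, The symmetry of sessile and pendent drops, \emph{Pacific J. Math.} 88 (1980), 387--397.

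\bibitem{Win} W. L. Winterbottom, Equilibrium shape of a small particle in contact with a foreign substrate, \emph{Acta Metall.} 15 (1967), 303--310.

\end{thebibliography}

\end{document}
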